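\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{Tiling thresholds and cycle factors in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a digraph analogue of Koml\'os's tiling theorem. For every digraph $H$ and every $x\in(0,1]$, we asymptotically determine the minimum total degree that forces an $n$-vertex digraph to have an $H$-tiling covering $xn-O(1)$ vertices. The threshold is given by a finite list of blow-up constructions; it is a piecewise linear function of $x$ with rational coefficients, and can be computed from $H$. We also asymptotically determine the threshold for a $C$-factor for every non-directed orientation $C$ of a cycle, solving a problem of Molla and Treglown. The answer depends on the arithmetic of the lengths of the maximal directed paths in $C$.
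\end{abstract}

\maketitle

\section{Introduction}
\subsection{Minimum degree conditions forcing $H$-tilings}
Our digraphs have no loops, and two vertices are joined by no edge, a single edge, or a \emph{double edge} consisting of one edge in each direction. The \emph{degree} $d(v)$ of a vertex is the sum of its in- and outdegree, and $\delta(G)$ is the minimum degree of $G$. A set of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-tiling}; it is an \emph{$H$-factor} if it covers $V(G)$.

For graphs, the minimum degree needed for a large $H$-tiling is well understood. Hajnal and Szemer\'edi~\cite{hs} showed that an $n$-vertex graph with minimum degree at least $(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. Koml\'os~\cite{komlos} treated all graphs $H$. If $\chi(H)=r$ and $\sigma$ is the least size of a colour class in a proper $r$-colouring of $H$, put $\chi_{cr}(H):=(r-1)|H|/(|H|-\sigma)$.

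\begin{theorem}\cite{komlos}\label{thm:komlos}
Let $H$ be a graph with $\chi(H)=r\ge2$, let $x\in(0,1]$, and set
$$g_H(x):=x\Big(1-\frac1{\chi_{cr}(H)}\Big)+(1-x)\Big(1-\frac1{r-1}\Big).$$
Every $n$-vertex graph with minimum degree at least $g_H(x)n$ has an $H$-tiling covering $(x-o(1))n$ vertices. No smaller constant has this property.
\end{theorem}

For $x=1$, Shokoufandeh and Zhao~\cite{sz} reduced the number of uncovered vertices to a constant. K\"uhn and Osthus~\cite{ko} then found the threshold for $H$-factors up to an additive constant.

For digraphs, the corresponding thresholds have been found for particular families: tournaments~\cite{cdkm,cdmt,wang}, directed cycles (see Section~\ref{sec:introcycles}), and the connected digraphs that have a homomorphism into a directed path. The last result is due to Molla and Treglown~\cite{mt}, who showed that $\delta(G)\geq(1+o(1))n$ forces a factor of any such digraph, and presented this as a case of a directed K\"uhn--Osthus theorem. Already for the Tur\'an problem in digraphs, the general solution takes the form of an algorithm, due to Brown, Erd\H os and Simonovits~\cite{bes73,bes85}.

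Our main result applies to every digraph $H$, including those with directed cycles or double edges. We assume throughout that $H$ has an edge, and write $h:=|H|$.

\begin{theorem}\label{thm:main}
For every digraph $H$ there is a continuous, piecewise linear function $\tau_H:(0,1]\to[0,2)$ such that the following hold for all $x\in(0,1]$ and $\eta>0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $K_0=K_0(H,x,\eta)$ such that every $n$-vertex digraph $G$ with
$$\delta(G)\ge(\tau_H(x)+\eta)n$$
has an $H$-tiling covering at least $xn-K_0$ vertices.
\item There is $\beta>0$ such that, for all large $n$, some $n$-vertex digraph $G$ with $\delta(G)\ge(\tau_H(x)-\eta)n$ has no $H$-tiling covering $(x-\beta)n$ vertices.
\end{enumerate}
The function $\tau_H$ has finitely many pieces, each with rational coefficients, and there is an algorithm that computes it from $H$.
\end{theorem}

In particular, the threshold $\tau_H(1)$ for tiling all but boundedly many vertices is a computable rational number. At the other end, $\lim_{x\to0}\tau_H(x)$ is the threshold for a single copy of $H$, which is the quantity computed in~\cite{bes85}.

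To describe $\tau_H$, define a \emph{template} to be a digraph $P$ in which some vertices may be \emph{marked}. A \emph{blow-up} of $P$ replaces each unmarked vertex by an independent set, each marked vertex by a transitive tournament, and each edge $uv$ by all edges from the class of $u$ to the class of $v$. These are the constructions used in~\cite{bes73}. Let $D_P(u,v)$ be the number of edges between distinct $u,v\in V(P)$, and let $D_P(v,v)$ be $1$ if $v$ is marked and $0$ otherwise. A \emph{weighting} is a probability vector $y$ on $V(P)$, and we set
$$\delta(P,y):=\min_{u\in V(P)}\sum_{v\in V(P)}D_P(u,v)y_v .$$
An \emph{$H$-map} is a map $\phi:V(H)\to V(P)$ induced by an embedding of $H$ in some blow-up of $P$. If no vertex is marked, this is just a homomorphism. A \emph{cover} is a function $c:V(P)\to\mathbb R_{\ge0}$ such that $\sum_{a\in V(H)}c(\phi(a))\ge h$ for every $H$-map $\phi$. Let $\nu(P,y)$ be the minimum of $c\cdot y$ over all covers $c$, and define
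\begin{equation}\label{eq:tau}
\tau_H(x):=\sup\{\delta(P,y):\nu(P,y)<x\}.
\end{equation}
Standard methods show that \eqref{eq:tau} is the threshold for covering $(x-o(1))n$ vertices. But the supremum runs over templates of every size, so by itself it says little. The heart of the paper is the following statement.

\begin{theorem}\label{thm:finite}
There is a computable function $N$ such that, for every digraph $H$ and every $x\in(0,1]$, the supremum in \eqref{eq:tau} is unchanged if we allow only templates with at most $N(h)$ vertices.
\end{theorem}

The proof has three steps. A quadratic optimisation argument first reduces any template to one that is positive definite, in a suitable sense, after deleting a vertex. The classification of graphs with least eigenvalue greater than $-2$ then splits this template into boundedly many tournaments of twins. Finally, we replace each large tournament by a bounded set and one marked vertex, with no loss in either $\delta$ or $\nu$. Quadratic forms are used in this way for edge densities by Motzkin and Straus~\cite{ms} and in~\cite{bes73,bes85}. Here we must control every degree and the weight of a cover at the same time. Linear programming duality was used to prove Theorem~\ref{thm:komlos} by Hladk\'y, Hu and Piguet~\cite{hhp}.

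\subsection{Cycle factors}\label{sec:introcycles}
Let $C$ be an orientation of a cycle on $\ell\geq3$ vertices. If $C$ is directed, the threshold for a $C$-factor is $(3/2+o(1))n$, by work of Wang~\cite{wang}, Zhang and Wang~\cite{zw}, and Czygrinow, Kierstead and Molla (see~\cite{thesis}). It is $(4/3+o(1))n$ for the transitive triangle~\cite{cdkm}, and $(1+o(1))n$ when $C$ has equally many forward and backward edges~\cite{mt}. Using a theorem of DeBiasio and Treglown~\cite{dt}, Lo~\cite{lo} showed that for non-directed $C$ the coefficient of $n$ tends to $1$ as $\ell\to\infty$. Molla and Treglown~\cite{mt} asked for the threshold for the remaining orientations. We determine it in all cases.

Suppose $C$ is not directed. A \emph{run} of $C$ is a maximal directed path, and its \emph{length} is its number of edges. If $\ell$ is odd, set $p(C):=2$. If $\ell$ is even, let $p(C)$ be the least prime that divides $\ell+1$ and the lengths of all but one of the runs, with $p(C):=\infty$ if there is no such prime. Define
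$$\theta(C):=1+\frac{1}{(p(C)-1)\ell},$$
so that $\theta(C)=1$ when $p(C)=\infty$.

\begin{theorem}\label{thm:cycles}
Let $C$ be a non-directed orientation of a cycle on $\ell$ vertices, and let $\eta>0$. For all sufficiently large $n$ divisible by $\ell$, every $n$-vertex digraph $G$ with
$$\delta(G)\ge(\theta(C)+\eta)n$$
has a $C$-factor, while some $n$-vertex digraph with minimum degree at least $\theta(C)n-3$ has none.
\end{theorem}

Thus the coefficient is $1+1/\ell$ for every non-directed odd cycle. Since $\delta(G)$ is at least twice the minimum semi-degree, this strengthens the semi-degree theorem of~\cite{mt} for these cycles. Even cycles do not always behave as they do in graphs. For instance, the $8$-cycle with runs of lengths $1$ and $7$ has $\theta=1$, whereas the $8$-cycle with runs of lengths $2$ and $6$ has $\theta=17/16$.

For general $H$, we do not determine the threshold for covering the last $O(1)$ vertices; see Section~\ref{sec:open}.

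\subsection*{Notation}
We regard a digraph as a template with no marked vertices. The \emph{load} of an $H$-map $\phi$ is the vector $L_\phi:=(|\phi^{-1}(v)|)_{v}$. For a real vector $\omega$ we write $\omega(\phi):=\omega\cdot L_\phi$ and $\omega(S):=\sum_{v\in S}\omega(v)$. Two vertices are \emph{neighbours} if some edge joins them, and \emph{double neighbours} if a double edge does. We write $J$ for the all-ones matrix, $\one_S$ for the indicator vector of $S$, and $B_S$ for the principal submatrix of $B$ indexed by $S$.

\subsection*{Organisation of the paper}
Section~\ref{sec:pre} collects the tools we need. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:cycles} contains the proof of Theorem~\ref{thm:cycles}. We end with some questions in Section~\ref{sec:open}.

\section{Useful results}\label{sec:pre}
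\subsection{Templates}
By linear programming duality,
\begin{equation}\label{eq:dual}
\nu(P,y)=\max\Big\{h\sum_\phi\lambda_\phi:\ \lambda\ge0,\ \sum_\phi\lambda_\phi L_\phi\le y\Big\},
\end{equation}
where $\phi$ ranges over the $H$-maps.

\begin{fact}\label{fact:basic}
Let $P$ be a template with weighting $y$.
\begin{enumerate}[label={\rm(\roman*)}]
\item An $n$-vertex blow-up $G$ of $P$ with class sizes $y_vn+O(1)$ has $\delta(G)\ge\delta(P,y)n-O(1)$, and each $H$-tiling in $G$ covers at most $\nu(P,y)n+O(1)$ vertices.
\item If $\nu(P,y)<1$, then $\delta(P,y)\le2-1/h$.
\item The supremum in \eqref{eq:tau} is unchanged if we allow only templates with no marked vertices.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), give each vertex of $G$ the value that an optimal cover gives to its class. Every copy of $H$ then has total value at least $h$. If $\delta(P,y)>2-1/h$ and $n$ is a large multiple of $h$, then each vertex of $G$ has at least $(1-1/h)n$ double neighbours. So $G$ has an $H$-factor by the Hajnal--Szemer\'edi theorem, and (ii) follows from (i). For (iii), replace each marked vertex by a transitive tournament on $m$ vertices and share its weight equally. This lowers $\delta$ by at most $1/m$ and does not increase $\nu$.
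\end{proof}

\subsection{Graphs with least eigenvalue greater than $-2$}
We use the following consequence of the classification of Doob and Cvetkovi\'c~\cite{dc}; see also~\cite{crs}.

\begin{theorem}\cite{dc}\label{thm:dc}
Let $\Gamma$ be a connected graph on more than eight vertices whose least adjacency eigenvalue is greater than $-2$. Then deleting at most one vertex from $\Gamma$ gives the line graph of a graph with at most one cycle.
\end{theorem}

The deletion is needed only for the generalised line graphs $L(T;1,0,\dots,0)$ of trees $T$.

\subsection{Almost optimal tilings}
The next lemma is a routine application of the regularity method.

\begin{lemma}\label{lem:almost}
Let $x\in(0,1]$ and $\eta,\beta>0$, and let $n$ be sufficiently large. Every $n$-vertex digraph $G$ with $\delta(G)\ge(\tau_H(x)+\eta)n$ has an $H$-tiling covering at least $(x-\beta)n$ vertices.
\end{lemma}
\begin{proof}
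Choose $d$ small in terms of $\eta,\beta,h$, and then $\eps$ small in terms of $d$. Between two disjoint vertex sets there are three kinds of adjacent pairs: single edges in either direction, and double edges. The diregularity lemma of Alon and Shapira~\cite{as} gives, after setting aside at most $\eps n$ vertices, a partition into a bounded number $k\ge1/\eps$ of clusters of equal size $m$. All but $\eps k^2$ pairs of clusters are $\eps$-regular for each of the three kinds. Discard the at most $2\sqrt\eps k$ clusters that lie in more than $\sqrt\eps k$ irregular pairs.

Define a digraph $R$ on the remaining clusters. Join a regular pair by a double edge if its double edges have density at least $d$. Failing that, join it by one single edge if its single edges in that direction have density at least $d$. For a regular pair $(U,V)$, the number of edges of $G$ between $U$ and $V$ is at most $(D_R(U,V)+4d)m^2$. Hence $\delta(R)>\tau_H(x)|R|$.

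By \eqref{eq:tau} and \eqref{eq:dual}, there are $\lambda_\phi\ge0$ with $\sum\lambda_\phi L_\phi\le\one$ and $h\sum\lambda_\phi\ge x|R|$. For each $\phi$ in turn, greedily remove $\lfloor(1-\beta/2)\lambda_\phi m\rfloor$ copies of $H$ that place each $a\in V(H)$ in the cluster $\phi(a)$. Every cluster retains at least $\beta m/2$ vertices, so the embedding lemma~\cite{ks} always provides the next copy. These copies cover at least $(x-\beta)n$ vertices.
\end{proof}

\subsection{Absorbing sets}
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. The idea of finding absorbers in blow-ups of a small random sample follows Lang~\cite{lang}. Let $G$ be an $n$-vertex digraph. A set $X$ \emph{absorbs} a disjoint set $Y$ if both $G[X]$ and $G[X\cup Y]$ have $H$-factors. We call $Y$ \emph{$(\gamma,a)$-absorbable} if at least $\gamma n^a$ sets of size $a$ absorb it.

\begin{lemma}\label{lem:count}
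Given $s,t\in\N$ and $\alpha>0$, there is $\gamma>0$ such that the following holds for large $n$. Let $Y\subseteq V(G)$, let $Q^+$ be a digraph on $[s]\cup Y$, and let $Q$ be its restriction to $[s]$. Suppose that at least $\alpha n^s$ embeddings of $Q^+$ in $G$ fix $Y$ pointwise. Suppose also that $u\in\{0,\dots,t\}^s$ is a sum of loads of $H$-maps to $Q$, and that $u+\one_Y$ is a sum of loads of $H$-maps to $Q^+$. Then $Y$ is $(\gamma,a)$-absorbable, where $a:=\sum_iu_i$.
\end{lemma}
\begin{proof}
Applying Jensen's inequality once in each coordinate, we find at least $\alpha^{t^s}n^{st}$ arrays $(v_{ij})_{i\in[s],j\in[t]}$ such that every choice of one entry from each row gives one of the embeddings. Only $O(n^{st-1})$ arrays have a repeated entry. In any other array, the set $\{v_{ij}:j\le u_i\}$ absorbs $Y$. Each set arises from at most $a!\,n^{st-a}$ arrays.
\end{proof}

\begin{lemma}\label{lem:absorb}
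Given $a,b\in\N$ and $\gamma,\zeta>0$, there is $\xi>0$ such that the following holds for large $n$. There is $M\subseteq V(G)$ with $|M|\le\zeta n$ that absorbs every disjoint union of at most $\xi n$ sets in $V(G)\setminus M$, each of which has size $b$ and is $(\gamma,a)$-absorbable.
\end{lemma}
\begin{proof}
Set $\rho:=\min\{\zeta/a,\gamma/(20a^2)\}$ and choose $\lfloor\rho n\rfloor$ sets of size $a$ independently and uniformly at random. By the Chernoff bound, with high probability every absorbable $b$-set is absorbed by at least $\gamma\rho n/2$ of them. By Markov's inequality, with probability at least $1/2$ at most $\rho^2a^2n$ pairs of them intersect. Fix an outcome with both properties. Delete both members of each intersecting pair, and every set that does not span an $H$-factor. Let $M$ be the union of the remaining sets. Each absorbable $b$-set is still absorbed by at least $\gamma\rho n/4$ of them, so $\xi:=\gamma\rho/4$ works.
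\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}
\subsection{Reduction to a positive definite support}
The following lemma is the key to both of our main results. We regard the empty matrix as positive definite.

\begin{lemma}\label{lem:key}
Let $B$ be a real symmetric matrix indexed by a finite set $V$. Suppose that $\mu,\omega\in\mathbb R^V$ satisfy $\mu\ge0$, $B\mu\le0$ and $\omega\cdot\mu>0$. Then there are $K\subseteq V$, $z\in V\setminus K$ and a vector $y\ge0$ with support $K\cup\{z\}$ such that $B_K$ is positive definite and
$$(By)_v=0\ \text{ for all }v\in K,\qquad (By)_z\le0,\qquad \omega\cdot y>0.$$
\end{lemma}
\begin{proof}
Put $\Psi(w):=2\,\omega\cdot w-w\cdot Bw$. Consider the vectors $w\ge0$ for which $B$ is positive definite on the support of $w$. There are finitely many possible supports, and $\Psi$ tends to $-\infty$ at infinity on each, so some such $w$ maximises $\Psi$. Let $L$ be its support. Then $\omega_v=(Bw)_v$ for all $v\in L$. Since
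$$\mu\cdot(\omega-Bw)=\omega\cdot\mu-w\cdot B\mu>0,$$
there is a vertex $z$ with $\omega_z>(Bw)_z$, and $z\notin L$.

Let $y$ minimise $y\cdot By$ among the non-negative vectors supported in $L\cup\{z\}$ with $y_z=1$. It exists because $B_L$ is positive definite. Let $K:=\{v\in L:y_v>0\}$. By minimality, $(By)_v\ge0$ for all $v\in L$, with equality on $K$. Therefore
$$\omega\cdot y>(Bw)\cdot y=w\cdot By\ge0
\qquad\text{and}\qquad y\cdot By=(By)_z.$$
It remains to show that $(By)_z\le0$.

Suppose not. Then $u\cdot Bu>0$ for every non-zero $u\ge0$ supported in $L\cup\{z\}$. Hence $\Psi$ attains a maximum over the non-negative vectors supported in $L\cup\{z\}$. Choose a maximiser $w'$ with minimal support $L'$. Increasing $w_z$ slightly increases $\Psi$, so $\Psi(w')>\Psi(w)$. The gradient of $\Psi$ at $w'$ vanishes on $L'$, and $B_{L'}$ is positive semidefinite. If $B_{L'}$ had a non-zero null vector, then $\Psi$ would be constant on the line through $w'$ in that direction, and we could shrink the support. So $B_{L'}$ is positive definite, contradicting the choice of $w$.
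\end{proof}

Distinct vertices $u,v$ of a digraph $P$ are \emph{twins} if $D_P(u,v)=1$ and $D_P(u,w)=D_P(v,w)$ for every other vertex $w$. This condition ignores the directions of single edges. Call $(P,y)$ \emph{$k$-simple} if $V(P)$ can be partitioned into at most $k$ \emph{classes} such that, within each class, any two vertices are twins and have equal weight.

\begin{lemma}\label{lem:simple}
Let $P_0$ be a digraph with weighting $\mu$ such that $\nu(P_0,\mu)<x\le1$ and $\delta(P_0,\mu)>0$. Then some induced subdigraph $P$ of $P_0$ has a weighting $y$ such that $(P,y)$ is $151h^2$-simple, $\nu(P,y)<x$ and $\delta(P,y)\ge\delta(P_0,\mu)$.
\end{lemma}
\begin{proof}
Write $\delta:=\delta(P_0,\mu)$ and $D:=D_{P_0}$. By Fact~\ref{fact:basic}(ii), $\delta\le2-1/h$. Let $c$ be a cover with $c\cdot\mu<x$. Apply Lemma~\ref{lem:key} with $B:=\delta J-D$ and $\omega:=x\one-c$, and scale $y$ to have sum $1$. Let $P:=P_0[K\cup\{z\}]$. Then $\delta(P,y)\ge\delta$, and $\nu(P,y)\le c\cdot y<x$.

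Any two vertices of $K$ are neighbours, since otherwise $B_K$ has a singular $2\times2$ principal submatrix. Let $\Gamma$ be the graph on $K$ formed by the single edges, and let $A$ be its adjacency matrix. Then
$$2I+A=2J-D_K=B_K+(2-\delta)J$$
is positive definite, so the least eigenvalue of $\Gamma$ exceeds $-2$. If $S$ is a non-empty independent set in $\Gamma$, then
$0<\one_S\cdot B\one_S=\delta|S|^2-2|S|(|S|-1)$, and so $|S|<2/(2-\delta)\le2h$. In particular, $\Gamma$ has fewer than $2h$ components.

Consider a component with more than eight vertices. By Theorem~\ref{thm:dc}, deleting at most one vertex leaves the line graph of a graph $X$ with at most one cycle. Matchings in $X$ have size less than $2h$, so $X$ has a vertex cover $U$ with $|U|\le4h$. The edges of $X$ ending in a leaf outside $U$ form at most $4h$ stars, and the edges in one such star have the same closed neighbourhood in the line graph. Let $X'$ be the graph formed by the other edges. If $X'$ has $r$ vertices outside $U$, then $2r\le e(X')\le|X'|\le4h+r$, so $e(X')\le8h$. Restoring the deleted vertex, we see that the component has at most $24h+1$ different closed neighbourhoods. This bound is trivial for the smaller components.

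Partition $K$ according to closed neighbourhoods in $\Gamma$ and the value of $D(\cdot,z)$, and let $\{z\}$ be one further class. There are at most $6h(24h+1)+1\le151h^2$ classes. Distinct vertices $u,v$ in the same class are twins in $P$, and $0=(By)_u-(By)_v=y_u-y_v$.
\end{proof}

\subsection{Removing large classes}
The classes of a simple digraph may be arbitrarily large tournaments. Ramsey's theorem finds homogeneous transitive pieces inside them, but a cover need not be constant on a class. We therefore keep the vertices of each class on which the cover is smallest, and merge the rest. The main task is to do this without any error term.

\begin{lemma}\label{lem:bound}
There is a computable function $N(h,k)$ with the following property. If $(P,y)$ is $k$-simple, then there is a template $P'$ with at most $N(h,k)$ vertices and a weighting $y'$ such that $\delta(P',y')\ge\delta(P,y)$ and $\nu(P',y')\le\nu(P,y)$.
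\end{lemma}
\begin{proof}
We will find a computable function $g$, depending on $h$ and $k$, with $g(r)>r$ and the following property: if no class has size strictly between $r$ and $g(r)$, then a suitable $P'$ exists with $|P'|\le kg(r)$. This suffices, since one of the $k+1$ numbers $r=1,g(1),g(g(1)),\dots$ satisfies the assumption.

Let $S_0$ be the union of the classes of size at most $r$, and let $I_1,\dots,I_q$ be the other classes. If $q=0$, take $P':=P$. Otherwise, let $\eps_i$ be the weight of a vertex of $I_i$, and index the classes so that
\begin{equation}\label{eq:order}
\eps_1\ge\dots\ge\eps_q.
\end{equation}
Fix an optimal cover $c$. List each $I_i$ in non-decreasing order of $c$, and let $I_i[m]$ consist of its first $m$ vertices.

\smallskip
{\bf Step 1: choosing frames.}
A \emph{frame over} $X\subseteq V(P)$ is a tuple $(W_1,\dots,W_q)$ of $h$-sets $W_i\subseteq I_i\setminus X$ with two properties. First, each $W_i$ induces a transitive tournament. Second, if $Z,Z'$ are distinct sets among the $W_i$ and the singletons of $X$, then either all or none of the possible edges from $Z$ to $Z'$ are present. Contracting each $W_i$ to a marked vertex $w_i$ gives a template on $X\cup\{w_1,\dots,w_q\}$, which we call the \emph{type} of the frame over $X$. A frame over $X$ is also a frame over each subset of $X$.

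Set $d_0:=0$ and $X_t:=S_0\cup\bigcup_iI_i[d_t]$, where $d_1<d_2<\cdots$ are chosen as follows. By the pigeonhole principle and Ramsey's theorem for tournaments and for bipartite graphs, we can compute $d_t$ from $h,k,r,d_{t-1}$ so that $X_t$ contains a frame $\mathcal F_t$ over $X_{t-1}$, provided all the $I_i$ have size at least $d_t$.

We claim that there is a number $t^*$, computable from $h,k,r$, such that if $\mathcal F_1,\dots,\mathcal F_{t^*}$ exist, then there are $0=t_0<t_1<\dots<t_{q+1}\le t^*$ for which
\begin{equation}\label{eq:types}
\mathcal F_{t_{j+1}}\text{ and }\mathcal F_{t_{q+1}}\text{ have the same type over }X_{t_j}\qquad(0\le j\le q).
\end{equation}
Label the vertices of $S_0$ by $1,\dots,|S_0|$, and those of $I_i$ by their positions. For each $t$ there is then a finite list of possible types over $X_{t-1}$, depending only on $q$, $|S_0|$ and $d_{t-1}$. Consider any infinite sequence of such types. Pass to an infinite subsequence whose members agree over $X_0$, and let $t_1$ be its first index. Among its later members, pass to an infinite subsequence agreeing over $X_{t_1}$, let $t_2$ be its first index, and so on. This gives \eqref{eq:types}. By K\"onig's lemma, some finite length $t^*$ already suffices for all sequences. Whether a given length suffices is a finite check, so $t^*$ is computable. There are finitely many choices of $q$ and $|S_0|$, and the claim follows.

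Define $g(r):=r+1+(hk+1)d_{t^*}$. Write $m_j:=d_{t_j}$, and for $j\in[q]$ put
$$S_j:=S_0\cup I_1[m_1]\cup\dots\cup I_j[m_j]\subseteq X_{t_j}.$$

\smallskip
{\bf Step 2: the new template.}
Let $P'$ be the type of $\mathcal F_{t_{q+1}}$ over $S_q$, so $|P'|\le kg(r)$. Let $y'$ agree with $y$ on $S_q$, and set $y'(w_i):=\eps_i(|I_i|-m_i)$. Since each class consists of twins, every vertex of $S_q$ keeps its weighted degree. The weighted degree of $w_i$ exceeds that of a vertex of $I_i$ by $\eps_i$. Hence $\delta(P',y')\ge\delta(P,y)$.

\smallskip
{\bf Step 3: the new cover.}
Let $b_i$ be the value of $c$ on the $m_i$th vertex of $I_i$, and let $b_i+\Delta_i$ be its value on the $m_{q+1}$th vertex. Thus $\Delta_i\ge0$. Define
$$c'(v):=\begin{cases}
c(v)&\text{if }v\in S_0,\\
c(v)+h(\Delta_1+\dots+\Delta_j)&\text{if }v\in I_j[m_j],\\
b_i&\text{if }v=w_i.
\end{cases}$$
Let $\phi$ be an $H$-map to $P'$, and let $j\geq0$ be minimal such that its image lies in $S_j\cup\{w_1,\dots,w_q\}$. Write $\mathcal F_{t_{j+1}}=(W_1,\dots,W_q)$. Each $\phi^{-1}(w_i)$ induces an acyclic digraph, which embeds in $W_i$. By \eqref{eq:types}, these embeddings combine with $\phi$ on the other vertices to give a homomorphism $\psi:H\to P$.

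Now $W_i\subseteq I_i[m_{j+1}]$. So on $W_i$ we have $c\le b_i$ if $i>j$, and $c\le b_i+\Delta_i$ if $i\le j$. Therefore the vertices of $H$ that $\phi$ sends to marked vertices contribute at most $h(\Delta_1+\dots+\Delta_j)$ more to $c(\psi)$ than to $c'(\phi)$. If $j\ge1$, then $\phi$ uses a vertex of $I_j[m_j]$, on which $c'-c$ equals this amount. As $c'\geq c$ on $S_q$, in every case $c'(\phi)\ge c(\psi)\ge h$. Thus $c'$ is a cover.

Every vertex of $I_i\setminus I_i[m_i]$ has $c\ge b_i$, and those outside $I_i[m_{q+1}]$ have $c\ge b_i+\Delta_i$. Using \eqref{eq:order}, we obtain
\begin{align*}
c\cdot y-c'\cdot y'
&\ge\sum_{i=1}^q\eps_i\Delta_i(|I_i|-m_{q+1})-\sum_{j=1}^q\eps_jm_jh\sum_{i\le j}\Delta_i\\
&\ge\sum_{i=1}^q\eps_i\Delta_i\big(|I_i|-(hq+1)m_{q+1}\big)\ge0.
\end{align*}
Hence $\nu(P',y')\le\nu(P,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Set $N(h):=N(h,151h^2)$. A single unmarked vertex has $\nu=\delta=0$, so we may assume that $\tau_H(x)>0$. By Fact~\ref{fact:basic}(iii), there are digraphs $P_0$ with weightings $\mu$ such that $\nu(P_0,\mu)<x$ and $\delta(P_0,\mu)$ is arbitrarily close to $\tau_H(x)$. Apply Lemma~\ref{lem:simple} and then Lemma~\ref{lem:bound} to each of them.
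\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first describe $\tau_H$ by finitely many linear programs. The covers of a template form a rational polyhedron in the non-negative orthant. Let $\mathcal L$ be the set of pairs $(P,c)$ such that $|P|\le N(h)$ and $c$ is an extreme point of this polyhedron with at least one zero entry. The set $\mathcal L$ is finite and computable. For $(P,c)\in\mathcal L$ and $x\in[0,1]$, put
$$f_{P,c}(x):=\max\{\delta(P,y):y\text{ is a weighting of }P\text{ and }c\cdot y\le x\}.$$
This is the value of a feasible parametric linear program. So $f_{P,c}$ is continuous and piecewise linear, with finitely many rational pieces that can be computed.

\begin{proposition}\label{prop:formula}
For all $x\in(0,1]$, we have $\tau_H(x)=\max_{(P,c)\in\mathcal L}f_{P,c}(x)$.
\end{proposition}
\begin{proof}
Suppose that $|P|\le N(h)$ and $\nu(P,y)<x$, and choose an optimal cover $c$ that is an extreme point. Since $\nu(P,y)<1$, an optimal solution of \eqref{eq:dual} leaves some vertex unsaturated. By complementary slackness, $c$ vanishes there. So $(P,c)\in\mathcal L$ and $\delta(P,y)\le f_{P,c}(x)$. By Theorem~\ref{thm:finite}, this gives the upper bound on $\tau_H(x)$.

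Conversely, if $(P,c)\in\mathcal L$ and $c\cdot y\le x$, then moving an arbitrarily small proportion of the weight to a zero of $c$ makes $c\cdot y<x$. Hence $\tau_H(x)\ge f_{P,c}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\tau_H$ follow from Proposition~\ref{prop:formula} and Fact~\ref{fact:basic}(ii). Part (b) follows from \eqref{eq:tau} and Fact~\ref{fact:basic}(i). In (a) we may assume that $n$ is large, by increasing $K_0$. If $x<1$, use continuity to choose $x'\in(x,1]$ with $\tau_H(x')\le\tau_H(x)+\eta/2$, and apply Lemma~\ref{lem:almost} with $x'$ and $\beta:=x'-x$.

Now let $x=1$ and $\tau:=\tau_H(1)$. Fix $s$ large in terms of $\eta$. By \eqref{eq:tau} and \eqref{eq:dual}, if a digraph $Q$ has $\delta(Q)>\tau|Q|$, then $\one$ is a non-negative rational combination of loads of $H$-maps to $Q$. Clearing denominators, we find $t\in\N$ such that the blow-up with classes of size $t$ of every such $Q$ with $|Q|\in\{s,s+1\}$ has an $H$-factor. Put $K_0:=2t4^s$.

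We claim that there is a constant $\gamma>0$ such that every set $W$ of $K_0$ vertices of $G$ contains a $(\gamma,st)$-absorbable $t$-set. Choose $v_1,\dots,v_s\in V(G)$ independently and uniformly at random. By Hoeffding's and Markov's inequalities, with probability at least $1/2$ the following all hold:
\begin{itemize}
\item the $v_i$ are distinct and lie outside $W$;
\item they induce a digraph $Q$ with $\delta(Q)\ge(\tau+\eta/2)s>\tau(s+1)$;
\item at least half of the vertices of $W$ have at least $(\tau+\eta/2)s$ edges to or from $Q$.
\end{itemize}
In that event, some $t$ of these vertices of $W$ have identical in- and outneighbourhoods in $Q$. Let $Y$ be the set they form, and let $Q^+$ consist of $Q$, $Y$ and the edges between them. There are boundedly many possibilities for $Y$ and the labelled digraph $Q^+$, so one of them occurs for a constant proportion of all $s$-tuples. By the choice of $t$, Lemma~\ref{lem:count} applies with $u=(t,\dots,t)$. This proves the claim.

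Take $M$ and $\xi$ from Lemma~\ref{lem:absorb} with $\zeta:=\eta/4$. Then $\delta(G-M)\ge(\tau+\eta/2)n$, so by Lemma~\ref{lem:almost} there is an $H$-tiling of $G-M$ that misses at most $\xi n$ vertices. By the claim, all but fewer than $K_0$ of the missed vertices can be partitioned into absorbable $t$-sets. The set $M$ absorbs their union.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}
In this section $H=C$, $p:=p(C)$ and $\theta:=\theta(C)$. The cycle $C$ has a source, a sink and an even number of runs. If $\ell$ is odd, it also has a vertex that is neither a source nor a sink. Note that every oriented path has a homomorphism to every directed cycle: take one step forwards along each forward edge and one step backwards along each backward edge.

\subsection{The extremal examples}
If $p=\infty$, delete from the complete digraph all edges inside a set of $n/2+1$ vertices. The minimum degree is $n-2$, and there is no $C$-factor.

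Suppose that $p$ is finite. We claim that if $X\subseteq V(C)$ meets every directed path on $p$ vertices, then $|X|\ge(\ell+1)/p$. This is clear for odd $\ell$. For even $\ell$, count the vertices of $X$ in each run, giving weight $1/2$ to the two ends. A run of length $jp$ contains $j$ disjoint directed paths on $p$ vertices that avoid either prescribed end, so its count is at least $j$. The one remaining run has $jp$ vertices for some $j$, and so contains at least $j$ vertices of $X$. If at most one of its ends is in $X$, its count is at least $j-1/2$. Otherwise its interior contains at least $j-1$ vertices of $X$, and its count is at least $j$. Summing gives $|X|\ge(\ell+1)/p-1/2$, and the claim follows because $(\ell+1)/p$ is an integer.

Take a set $S$ of $(\ell-(\ell+1)/p)n/\ell+1$ vertices in the complete digraph on $n$ vertices. Replace the edges inside $S$ by a blow-up of the transitive tournament on $p-1$ vertices, with classes as equal as possible. The resulting digraph $G$ has
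$$\delta(G)\ge2n-\frac p{p-1}|S|-1\ge\theta n-3.$$
Since $G[S]$ has no directed path on $p$ vertices, each copy of $C$ has at most $\ell-(\ell+1)/p$ vertices in $S$. So $G$ has no $C$-factor.

\subsection{Finding an almost spanning $C$-tiling}
At density $1$, Lemma~\ref{lem:key} takes a particularly simple form.

\begin{lemma}\label{lem:tour}
Let $P$ be a digraph with $\delta(P,\mu)\ge1$, and let $\omega\in\mathbb R^{V(P)}$. Then there are a non-empty set $T$ inducing a tournament and a double neighbour $z$ of all vertices of $T$ such that the average of $\omega$ on $T\cup\{z\}$ is at least $\omega\cdot\mu$.
\end{lemma}
\begin{proof}
For $t<\omega\cdot\mu$, apply Lemma~\ref{lem:key} to $B:=J-D_P$ and $\omega-t\one$. The matrix $B_K$ is positive definite, with diagonal entries $1$ and integer entries elsewhere. So $B_K=I$, and $K$ induces a tournament. For $v\in K$ we have $y_v+B_{vz}y_z=0$, whence $B_{vz}=-1$ and $y_v=y_z$. Also $(By)_z=(1-|K|)y_z\le0$, so $K\ne\emptyset$. The average of $\omega$ on $K\cup\{z\}$ exceeds $t$. As $P$ is finite, the result follows on letting $t\to\omega\cdot\mu$.
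\end{proof}

\begin{lemma}\label{lem:heavy}
Let $P$ be a digraph with $\delta(P,\mu)>1$, and let $\omega\ge0$. Then there is a homomorphism $\phi:C\to P$ with
$$\omega(\phi)\ge\Big(\ell-\frac1{p-1}\Big)\,\omega\cdot\mu .$$
\end{lemma}
\begin{proof}
Choose $T$ and $z$ as in Lemma~\ref{lem:tour} with $m:=|T|$ minimal, and let $\bar\omega$ be the average of $\omega$ on $T\cup\{z\}$.

Suppose first that $T=\{v\}$. If $\ell$ is even, map $C$ alternately to $v$ and $z$. If $\ell$ is odd, note that $v$ and $z$ have a common neighbour $w$, as each has a neighbourhood of weight more than $1/2$. Map one vertex of $C$ to $w$, choosing a source, a sink or a vertex of neither kind to match the edges at $w$. Map the rest alternately to $v$ and $z$. These maps have $\omega(\phi)=\ell\bar\omega$ and $\omega(\phi)\ge(\ell-1)\bar\omega$ respectively, as required.

Now let $m\ge2$ and put $\sigma:=\omega-\bar\omega\one$. By the minimality of $m$, we have $\sigma\ge0$ on $T$. Set $\Sigma:=\sigma(T)=-\sigma(z)$. Then $0\le\Sigma\le\bar\omega$, since $\omega(z)\ge0$. So it suffices to find $\phi:C\to P[T\cup\{z\}]$ with
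\begin{equation}\label{eq:goal}
\sigma(\phi)\ge-\Sigma/(p-1).
\end{equation}
In particular, any homomorphism into $T$ will do.

\smallskip
{\bf Case 1: $T$ is neither strongly connected nor transitive.}
Then $T$ contains a directed triangle and a vertex that dominates it or is dominated by it. Map a source or a sink of $C$ to this vertex, and the remaining path to the triangle.

\smallskip
{\bf Case 2: $T$ is strongly connected.}
By Moon's theorem~\cite{moon}, $T$ has directed cycles of all lengths from $3$ to $m$. Map one vertex of $C$ to $z$, and the remaining path to a directed Hamilton cycle of $T$. Averaging over the $m$ rotations gives a map with $\sigma(\phi)\ge(\ell-1)\Sigma/m-\Sigma$. This implies \eqref{eq:goal} if $\ell$ is odd or $\ell>m$.

So suppose that $\ell$ is even and $\ell\le m$. Let $d$ be the absolute difference between the numbers of forward and backward edges of $C$; it is even. If $d=0$, then $C$ maps to any directed cycle, and if $d\ge4$, it maps to a directed $d$-cycle in $T$. Let $d=2$. While $C$ has at least two edges in each direction, delete a sink and identify its two neighbours. A homomorphism of the shorter cycle into $T$ extends to the longer one, since every vertex of $T$ has an outneighbour. We end with the $4$-cycle whose runs have lengths $1$ and $3$. Take a directed cycle $v_1v_2v_3v_4$ in $T$. After rotating the labels, its diagonals are $v_1v_3$ and $v_2v_4$. The path $v_2v_4v_1v_3$ and the edge $v_2v_3$ form the required $4$-cycle.

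\smallskip
{\bf Case 3: $T$ is transitive.}
Let $v_1,\dots,v_m$ be its transitive order. Put $\alpha:=\sigma(v_1)$ and $\beta:=\sigma(v_m)$, so $\alpha+\beta\le\Sigma$. We map each source to $v_1$ or $z$, each sink to $v_m$ or $z$, and each run to a directed walk. The \emph{value} of a run is the sum of $\sigma$ along this walk, with the two ends given weight $1/2$. Thus $\sigma(\phi)$ is the sum of the values.

Inserting the directed cycle $zv_1\dots v_mz$ into a walk adds $m+1$ to its length and does not change its value. So we need only specify a walk of length $\rho$, where $\rho\in[m+1]$ is congruent to the length of the run modulo $m+1$. Call the run \emph{short} if $\rho<m$, \emph{critical} if $\rho=m$, and \emph{neutral} if $\rho=m+1$. The following walks are available.
$$
\begin{array}{l|l|l|l}
\text{run}&\text{ends}&\text{walk}&\text{value at least}\\ \hline
\text{short}&v_1,v_m&\text{a path of length $\rho$ in }T&(\alpha+\beta)/2\\
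\text{neutral}&v_1,v_m&\text{the better of }v_1zv_1\dots v_m\text{ and }v_1\dots v_mzv_m&0\\
\text{neutral}&z,z&zv_1\dots v_mz&0\\
\text{critical}&v_1,v_m&v_1zv_2\dots v_m&-(\alpha+\beta)/2\\
\text{critical}&z,v_m&zv_1\dots v_m&(\Sigma-\beta)/2\\
\text{critical}&v_1,z&v_1\dots v_mz&(\Sigma-\alpha)/2\\
\text{critical}&z,z&zv_1\dots v_mz\text{, omitting a $v_i$ of least $\sigma$}&-\Sigma/m
\end{array}
$$
By default, sources go to $v_1$ and sinks to $v_m$. If two critical runs are separated only by neutral runs (possibly none), we may \emph{pair} them by sending all sources and sinks between them, including their inner ends, to $z$. The runs involved then have non-negative total value. If an odd number of neutral runs separate them, then one inner end is a source and the other a sink. In that case the total value is at least $\Sigma-(\alpha+\beta)/2\ge(\alpha+\beta)/2$.

Suppose that there is a short run. Between any two consecutive short runs, pair off consecutive critical runs until at most one is left. There are at most as many unpaired critical runs as short runs, so $\sigma(\phi)\ge0$.

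Suppose that there is no short run. If the number of critical runs is even, pair them all. If it is odd and at least three, then the number of neutral runs is odd. Hence some two cyclically consecutive critical runs are separated by an odd number of neutral runs. Pair these two, and pair all but one of the others. In both situations $\sigma(\phi)\ge0$.

Finally, suppose that one run is critical and all the others are neutral. Sending every source and sink to $z$ gives $\sigma(\phi)\ge-\Sigma/m$. Here $m+1$ divides $\ell+1$ and the lengths of all but one of the runs. So $m+1\ge p$, and \eqref{eq:goal} holds.
\end{proof}

\begin{proposition}\label{prop:tauC}
We have $\tau_C(1)\le\theta$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:basic}(iii), it suffices to show that $c\cdot y\ge1$ whenever $P$ is a digraph, $\delta(P,y)>\theta$ and $c$ is a cover. Put $\gamma:=\theta-1$. Obtain $y'\le y$ by removing total weight $\gamma$ from the vertices on which $c$ is largest. Let $P'$ be induced on the support of $y'$, let $\kappa$ be the maximum of $c$ on $P'$, and set $\omega:=\kappa\one-c$. Then $\omega\ge0$ on $P'$ and $\omega\cdot y'\ge\omega\cdot y$.

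Each weighted degree drops by at most $2\gamma$, so $\mu:=y'/(1-\gamma)$ satisfies $\delta(P',\mu)>1$. Since $\ell-1/(p-1)=(1-\gamma)\ell$, Lemma~\ref{lem:heavy} gives $\phi$ with $\omega(\phi)\ge\ell\,\omega\cdot y$. Therefore
$\ell\le c(\phi)=\ell\kappa-\omega(\phi)\le\ell\,c\cdot y$.
\end{proof}

\subsection{An absorbing lemma for Theorem~\ref{thm:cycles}}
To cover the remaining vertices, we show that the lattice generated by the loads is as large as possible. Lattices of this kind were introduced to matching problems by Keevash and Mycroft~\cite{km}. The use of common in- or outneighbours below is as in~\cite{mt}.

\begin{lemma}\label{lem:lattice}
Let $\ell\ge4$, and let $Q$ be a digraph with $\delta(Q)>\theta|Q|$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If we add a new vertex with a double neighbour in $Q$, then some homomorphism from $C$ to the enlarged digraph uses the new vertex exactly once.
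\item Every vector in $\mathbb Z^{V(Q)}$ whose sum is divisible by $\ell$ is an integer combination of loads of homomorphisms $C\to Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice generated by the loads, and let $f(v)$ be the image of $\one_{\{v\}}$ in $\mathbb Z^{V(Q)}/\Lambda$. The sum of $f$ over any homomorphism $C\to Q$ is zero. We will exhibit such homomorphisms, so for (ii) it suffices to show that $f$ is constant. As $\delta(Q)>|Q|$, every vertex has a double neighbour. For the same reason, for any distinct $u,v$ some third vertex is joined to $\{u,v\}$ by at least three edges.

Suppose first that $\ell\ne5$. We claim that for every $v\in V(Q)$, every oriented path on $\ell-1$ vertices has a homomorphism to $Q$ with both ends at $v$. Let $u$ be a double neighbour of $v$. If $\ell$ is even, alternate between $v$ and $u$. If $\ell\ge7$ is odd, take $w$ joined to $\{u,v\}$ by at least three edges. One of $u,v$ is a double neighbour of both other vertices of the triangle $uvw$. Walk to that vertex, go once round the triangle, and use the double edge $uv$ for all other steps. Only the middle edge of the circuit can be single, and we choose the direction of the circuit to match it.

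The claim gives (i). Any two vertices of $Q$ have a common outneighbour or a common inneighbour $v$, since their degrees sum to more than $2|Q|$. Apply the claim to $C$ with a source or a sink removed. The missing vertex can be mapped to either of the two vertices, so they have the same value of $f$.

Now let $\ell=5$, so $\theta=6/5$. Let $uv$ be a double edge, $w$ a common neighbour of its ends, and $u'$ any double neighbour of $v$. The closed walk $u'vwuvu'$ is a homomorphic image of $C$. Indeed, only the two edges at $w$ can be single, and $C$ has a vertex of each kind. Taking $u'$ to be the new vertex proves (i). Taking $u'=u$ gives
\begin{equation}\label{eq:five}
2f(u)+2f(v)+f(w)=0.
\end{equation}
Comparing this with a general $u'\in V(Q)$ shows that $f$ is constant on the double neighbours of any vertex.

Suppose that $f(u)\ne f(v)$ for some double edge $uv$. Choose $w$ joined to $\{u,v\}$ by at least three edges. By symmetry we may assume that $w$ is a double neighbour of $v$. Then $f(w)=f(u)$, so
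\begin{equation}\label{eq:threetwo}
3f(u)+2f(v)=0.
\end{equation}
Let $Z$ be the set of double neighbours of $v$. No $u'\in Z$ has a double neighbour $w'$ that is a neighbour of $v$. For such a $w'$ would have $f(w')=f(v)$, whereas \eqref{eq:five} and \eqref{eq:threetwo} give $f(w')=f(u)$. Put $k:=|Q|$ and $r:=2k-d(v)<4k/5$. It follows that $Z$ spans no double edge, and that each vertex of $Z$ is joined to $V(Q)\setminus Z$ by at most $r$ edges. Also $|Z|\le k-r/2$. Hence
$$\delta(Q[Z])>6k/5-r\ge\tfrac23(k-r/2)\ge\tfrac23|Z|.$$
So $Z$ contains a tournament on four vertices, and therefore a directed path on four vertices. Every oriented path on four vertices maps to this path. Thus some homomorphism sends one vertex of $C$ to $v$ and the others into $Z$. This gives $4f(u)+f(v)=0$, and with \eqref{eq:threetwo} we get $f(u)=f(v)$, a contradiction.

So $f$ agrees on the ends of every double edge. Every vertex lies in a triangle with two double edges, so \eqref{eq:five} gives $5f(u)=0$ for all $u$. Now let $u,w$ be any neighbours. Some $v$ is joined to them by at least three edges, say by a double edge to $u$. Then \eqref{eq:five} gives $4f(u)+f(w)=0$, so $f(w)=f(u)$. As $Q$ is connected, $f$ is constant.
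\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The extremal examples were given above. For $\ell=3$, the upper bound follows from the theorem of~\cite{cdkm} that $\delta(G)\ge4n/3-1$ forces a transitive triangle factor. So let $\ell\ge4$.

We claim that there are constants $\gamma>0$ and $a\in\N$ such that every $\ell$-set $Y\subseteq V(G)$ is $(\gamma,a)$-absorbable. Fix $s$ large in terms of $\eta$ and $\ell$. Every vertex of $G$ has at least $\eta n$ double neighbours. So, by Hoeffding's inequality, at least half of all $s$-tuples consist of distinct vertices outside $Y$ and induce a digraph $Q$ with $\delta(Q)>\theta s$ in which each vertex of $Y$ has a double neighbour. Let $Q^+$ consist of $Q$, $Y$ and the edges between them. Some labelled digraph $Q^+$ occurs for a constant proportion of the tuples.

By Lemma~\ref{lem:lattice}(i), for each $v\in Y$ there is a homomorphism $\phi_v:C\to Q^+$ that uses $v$ once and otherwise maps into $Q$. The vector $\sum_{v\in Y}L_{\phi_v}-\one_Y$ is supported on $Q$ and has sum $\ell(\ell-1)$. By Lemma~\ref{lem:lattice}(ii), it equals $u-u'$, where $u$ and $u'$ are sums of loads of homomorphisms into $Q$. Then
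$$u+\one_Y=u'+\sum_{v\in Y}L_{\phi_v}.$$
There are only finitely many possibilities for $Q^+$. By adding the same loads to $u$ and $u'$, we may therefore assume that $u$ has the same sum $a$ for all of them. Lemma~\ref{lem:count} now proves the claim.

Take $M$ and $\xi$ from Lemma~\ref{lem:absorb} with $\zeta:=\eta/4$. By Proposition~\ref{prop:tauC} and Lemma~\ref{lem:almost}, $G-M$ has a $C$-tiling that misses a set $U$ of at most $\xi n$ vertices. Since $\ell$ divides both $n$ and $|M|$, it divides $|U|$. So $M$ absorbs $U$, and $G$ has a $C$-factor.
\end{proof}

\section{Open problems}\label{sec:open}
Theorem~\ref{thm:main} leaves a bounded number of vertices uncovered, and removing them can require a larger degree. For example, two disjoint complete digraphs show that a connected $H$ always needs minimum degree at least $(1-o(1))n$ for a factor, whatever the value of $\tau_H(1)$. In the terminology of Lang~\cite{lang}, we have determined the space threshold, and the divisibility and covering thresholds remain.

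\begin{question}
Is the asymptotic minimum degree threshold for an $H$-factor a computable rational number for every digraph $H$?
\end{question}

Our bound $N(h)$ is enormous, because of Step~1 in the proof of Lemma~\ref{lem:bound}. A reasonable bound would be of interest, as would formulas like that of Theorem~\ref{thm:cycles} for other families. It is also natural to ask whether the term $\eta n$ in Theorem~\ref{thm:cycles} can be replaced by a constant.

Finally, Lemma~\ref{lem:key} relies on the symmetry of the matrix $D_P$, so it does not apply to semi-degrees.

\begin{question}
Does the analogue of Theorem~\ref{thm:finite} hold for the minimum semi-degree, for a suitable class of templates?
\end{question}

\end{document}
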